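\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\NPp}{\mathcal{NP}_+}
\DeclareMathOperator{\Sect}{Sect}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Preservation of sectoriality]{Preservation of sectoriality by a telescoping sum of Cauchy integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Batty, Gomilko and Tomilov proved that a large class $\E$ of positive Nevanlinna--Pick functions, containing the Bernstein functions, preserves sectorial operators of angle less than $\pi/2$ together with their angle. We give a simpler proof. Rotating the rays of integration turns the Cauchy integral for $(z+f(A))^{-1}$ into a finite telescoping sum, and each term is bounded by the integral that defines $\E$. The argument needs no fractional powers of $A$ and no auxiliary calculus, and it also gives the improving property of $f(\lambda^\alpha)$. The original resolvent representation is recovered from a special case.
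\end{abstract}

\maketitle

\section{Introduction}

The holomorphic functional calculus attaches a closed operator $f(A)$ to a sectorial operator $A$ on a Banach space $X$ and a suitable function $f$ on a sector $\Sigma_\theta:=\{\lambda\ne0:|\arg\lambda|<\theta\}$. Here $A$ is \emph{sectorial of angle} $\omega\in[0,\pi)$, written $A\in\Sect(\omega)$, if it is closed and densely defined, its spectrum lies in $\overline\Sigma_\omega$ (with $\Sigma_0:=(0,\infty)$), and
\[
M(A,\theta):=\sup\{\|\zeta(\zeta-A)^{-1}\|:\zeta\notin\Sigma_\theta\cup\{0\}\}<\infty,\qquad\omega<\theta<\pi.
\]
For $\omega<\pi/2$ this means that $-A$ generates a sectorially bounded holomorphic $C_0$-semigroup of angle $\pi/2-\omega$. Semigroup theory therefore suggests two questions.
\begin{itemize}
\item[(Q1)] If $A\in\Sect(\omega)$ and $\omega<\pi/2$, when is $f(A)\in\Sect(\omega)$?
\item[(Q2)] When does $f(A)$ have angle less than $\pi/2$ even if $A$ does not?
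\end{itemize}

The natural candidates in (Q1) form the class $\NPp$ of holomorphic self-maps of $\C_+:=\Sigma_{\pi/2}$ which are positive on $(0,\infty)$. The Bernstein functions were studied first. Phillips \cite{Ph} showed that they preserve negative generators of bounded semigroups, and Kishimoto and Robinson \cite{KR} asked about holomorphic semigroups. Berg, Boyadzhiev and deLaubenfels \cite{BBL} answered (Q1) for complete Bernstein functions. Gomilko and Tomilov \cite{GT} answered it for all Bernstein functions, by comparing each of them with a complete one.

Batty, Gomilko and Tomilov \cite{BGT} showed that the whole of $\NPp$ is too large unless $A$ has a bounded $H^\infty$-calculus. They introduced the class $\E$ of those $f\in\NPp$ for which
\[
\kappa_a(f):=\sup_{r>0}\;r\int_0^\infty\frac{|\im f(te^{ia})|}{(r+f(t))^2}\,\frac{dt}{t}<\infty,\qquad|a|<\pi/2.
\]
Our purpose is to give a simpler proof of their main result \cite[Corollaries 4.10 and 4.11]{BGT}.

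\begin{thm}\label{main}
Let $A\in\Sect(\omega)$, where $\omega\in[0,\pi/2)$. Suppose that $f\in\E$ and $A$ has dense range, or that $f$ is a Bernstein function. Then $f(A)\in\Sect(\omega)$.
\end{thm}

The same proof answers (Q2) for $f(\lambda^\alpha)$ with $f\in\E$ (Corollary \ref{improve}). In particular it gives both parts of \cite[Theorem 1.2]{BGT}, which are the cases $\alpha=1$ and $\alpha<1$ of the next statement.

\begin{thm}\label{products}
Let $F_1,\dots,F_m$ be Bernstein functions, let $\alpha_j,\beta_j\in(0,1]$ satisfy $\sum_j\alpha_j\beta_j\le1$, and put
\begin{equation}\label{F}
F(\lambda)=\prod_{j=1}^mF_j(\lambda^{\alpha_j})^{\beta_j}.
\end{equation}
Let $\alpha\in(1/2,1]$ and $G(\lambda)=F(\lambda^\alpha)$. If $A\in\Sect(\omega)$ has dense range and $\alpha\omega<\pi/2$, then $-G(A)$ generates a sectorially bounded holomorphic $C_0$-semigroup of angle $\pi/2-\alpha\omega$.
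\end{thm}

The proof in \cite{BGT} starts from a scalar reproducing formula with kernel $(t^q+\lambda^q)^{-1}$, $q>2$. That formula requires a theorem on non-tangential limits, and a separate proof that $f(\infty)$ exists. It is transferred to operators by means of the sectoriality of the fractional power $A^q$, Fubini's theorem and analytic continuation. The products \eqref{F} are reached through auxiliary classes $\mathcal D_0^\pm$, $\mathcal D_\infty^\pm$ and an induction on the number of factors.

The same authors later obtained the Bernstein case from their Besov calculus \cite{BGT2} and from the calculi of \cite{BGT3}; see \cite{BoGT} for a related calculus for Ritt operators. On that route one must first construct the calculus. It rests on reproducing formulas with area integrals, and in \cite{BGT3} it is adapted to the angle by fractional powers. Its estimates involve the derivative of the function, whereas the definition of $\E$ involves $\im f$.

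We work with the Cauchy integral that defines $g(A)$, where $g=1/(z+f)$. Suppose that $g$ is evaluated on the ray of argument $a$, and the resolvent on a possibly different ray of argument $b$. By Cauchy's theorem, the integral of their product depends only on $b-a$. The two halves of the Cauchy integral correspond to $b-a=0$ and $b-a=2\pi$. We pass from $0$ to $2\pi$ in finitely many steps, each of which fixes $b$ and changes the sign of $a$. The result is
\[
g(A)=g(\infty)+\frac1{2\pi i}\sum_{k=1}^n\int_0^\infty\bigl(g(te^{-ia_k})-g(te^{ia_k})\bigr)(t-e^{-ib_k}A)^{-1}\,dt,
\]
and the resolvent estimate follows on taking norms. This argument (Theorem \ref{key}) replaces the reproducing formula, the limit theorems, the fractional powers and the transfer to operators. The auxiliary classes and the induction are replaced by the observation that $1/F$ is completely monotone.

These two steps are our contribution. The scalar inequalities in Sections \ref{np} and \ref{classes} follow \cite{BGT}, as does the use of $A+\varepsilon$ for non-injective $A$, and we include their proofs. The Appendix, which is not needed for Theorems \ref{main} and \ref{products}, derives the representation of \cite[Theorem 4.9]{BGT} and the accompanying estimate from our formula. When $q$ is an integer, the two representations differ only by a partial fraction expansion.

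\section{Estimates for positive Nevanlinna--Pick functions}\label{np}

Every $f\in\NPp$ satisfies $f(\overline\lambda)=\overline{f(\lambda)}$. The next lemma is well known and has its origins in the work of Brune and Cauer; see \cite[Section 2]{BGT} for the sources.

\begin{lemma}\label{herglotz}
Let $f\in\NPp$, $t,c>0$ and $|a|<\pi/2$. Then
\begin{gather*}
|\arg f(te^{ia})|\le|a|,\qquad f(t)\cos a\le|f(te^{ia})|\le\frac{f(t)}{\cos a},\\
f(ct)\le\max(c,1/c)\,f(t).
\end{gather*}
\end{lemma}

\begin{proof}
By scaling we may take $t=f(t)=1$. Put $w=(1-\lambda)/(1+\lambda)$. By Herglotz's theorem, $f(\lambda)$ is the mean of $(u+w)/(u-w)$ with respect to a probability measure on the circle $|u|=1$. The symmetry of $f$ allows us to average this kernel over $u$ and $\overline u$, which turns it into
\[
\frac{1-w^2}{1-2sw+w^2}=\frac{2}{(1+s)\lambda+(1-s)\lambda^{-1}},\qquad s=\re u\in[-1,1].
\]
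At $\lambda=c$ this is at most $\max(c,1/c)$. At $\lambda=e^{ia}$ it equals $(\cos a+is\sin a)^{-1}$, which has argument in $[-|a|,|a|]$, real part at least $\cos a$, and modulus at most $1/\cos a$. Taking means preserves these properties.
\end{proof}

For a function $g$ on a sector, write
\[
\Delta_ag(t):=g(te^{-ia})-g(te^{ia}),\qquad V_a(g):=\int_0^\infty|\Delta_ag(t)|\,\frac{dt}t.
\]
If $f\in\NPp$ and $g_z:=1/(z+f)$, then
\begin{equation}\label{jump}
\Delta_ag_z(t)=2i\,w_a(t,z),\qquad w_a(t,z):=\frac{\im f(te^{ia})}{(z+f(te^{ia}))(z+f(te^{-ia}))}.
\end{equation}

\begin{lemma}\label{scalar}
Let $f\in\E$, $0<\theta<\pi/2$, $0<\psi<\pi-\theta$ and $z\in\Sigma_\psi$. Put
\begin{equation}\label{delta}
\delta:=\cos\theta\,\cos\bigl((\theta+\psi)/2\bigr).
\end{equation}
Then $g_z\in H^\infty(\Sigma_\varphi)$ for some $\varphi>\theta$, and
\[
|g_z(t)|\le\frac1{|z|\sin\theta}\quad(t>0),\qquad V_a(g_z)\le\frac{2\kappa_a(f)}{\delta^2|z|}\quad(|a|\le\theta).
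\]
\end{lemma}

\begin{proof}
For $|a|\le\theta$, the angle between $z$ and $f(te^{ia})$ is at most $\theta+\psi<\pi$. Projecting onto its bisector and using Lemma \ref{herglotz}, we get
\[
|z+f(te^{ia})|\ge\cos\bigl((\theta+\psi)/2\bigr)\bigl(|z|+|f(te^{ia})|\bigr)\ge\delta\,(|z|+f(t)).
\]
With \eqref{jump}, this gives the bound for $V_a(g_z)$. The same inequality for a slightly larger $\theta$ shows that $g_z\in H^\infty(\Sigma_\varphi)$. Finally $-z\notin\Sigma_\theta$, so the distance from $-z$ to $(0,\infty)$ is at least $|z|\sin\theta$.
\end{proof}

\section{Some functions in $\E$}\label{classes}

\emph{Completely monotone} functions and \emph{Bernstein} functions are, respectively, the non-zero functions on $\C_+$ given by absolutely convergent integrals
\begin{equation}\label{levy}
\int_{[0,\infty)}e^{-\lambda s}\,\mu(ds)\qquad\text{and}\qquad c_0+c_1\lambda+\int_{(0,\infty)}(1-e^{-\lambda s})\,\mu(ds),
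\end{equation}
where $\mu$ is a positive measure and $c_0,c_1\ge0$. Bernstein functions belong to $\NPp$, as one sees by taking real parts. Since $|\sin u|\le|u|$, a function $h$ of either kind satisfies
\begin{equation}\label{imag}
|\im h(x+iy)|\le|y|\,|h'(x)|,\qquad x>0.
\end{equation}

\begin{prop}\label{inE}
Let $f\in\NPp$ and $0<a<\pi/2$.
\begin{enumerate}[\rm a)]
\item If $f$ is a Bernstein function, then $\kappa_a(f)\le\tan a$.
\item If $1/f$ or $f$ is completely monotone, then $\kappa_a(f)\le\tan a/\cos^4a$.
\end{enumerate}
In each case $f\in\E$.
\end{prop}

\begin{proof}
Write $te^{ia}=x+iy$, so that $y=x\tan a$ and $dt/t=dx/x$. In each case $f$ is monotone on $(0,\infty)$, so $\int_0^\infty|f'(x)|(r+f(x))^{-2}\,dx\le1/r$. It is therefore enough to show that
\[
\frac{|\im f(te^{ia})|}{(r+f(t))^2}\le C\,\frac{y\,|f'(x)|}{(r+f(x))^2},
\]
with $C=1$ in a) and $C=\cos^{-4}a$ in b).

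In a), this follows from \eqref{imag} and $f(t)\ge f(x)$. If $1/f$ is completely monotone, then again $f(t)\ge f(x)$. Lemma \ref{herglotz} gives $|f(te^{ia})|\le f(x)/\cos^2a$, so \eqref{imag} for $h=1/f$ yields
\[
|\im f(te^{ia})|=|f(te^{ia})|^2\,|\im h(te^{ia})|\le\frac{y\,f'(x)}{\cos^4a}.
\]
If $f$ is completely monotone, use \eqref{imag} and the bound $f(t)\ge f(x)\cos a$ from Lemma \ref{herglotz}.
\end{proof}

We recall two standard facts \cite[Chapter 1 and Theorem 3.7]{SSV}. Products of completely monotone functions are completely monotone. So is $h\circ f$, if $h$ is completely monotone and $f$ is a Bernstein function.

\begin{cor}\label{FinE}
The function $F$ in Theorem \ref{products} belongs to $\E$.
\end{cor}

\begin{proof}
By Lemma \ref{herglotz}, $|\arg F(\lambda)|\le\sum_j\alpha_j\beta_j|\arg\lambda|\le|\arg\lambda|$, so $F\in\NPp$. Since $\lambda^{-\beta_j}$ is completely monotone, and $F_j$ and $\lambda^{\alpha_j}$ are Bernstein functions, each factor $F_j(\lambda^{\alpha_j})^{-\beta_j}$ of $1/F$ is completely monotone. Hence Proposition \ref{inE} applies.
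\end{proof}

\section{Preservation of sectoriality}\label{pres}

We first recall the definition of the calculus \cite[Section 2.3]{Ha}. Let $A\in\Sect(\omega)$ be injective, $\omega<\theta<\varphi\le\pi$, and $\tau(\lambda)=\lambda(1+\lambda)^{-2}$. For $g\in H^\infty(\Sigma_\varphi)$,
\begin{equation}\label{def}
g(A)=\tau(A)^{-1}(g\tau)(A),\qquad(g\tau)(A)=\frac1{2\pi i}\int_{\partial\Sigma_\theta}g(\zeta)\tau(\zeta)(\zeta-A)^{-1}\,d\zeta,
\end{equation}
where $\partial\Sigma_\theta$ is oriented downwards. If $f(\lambda)=O(|\lambda|+|\lambda|^{-1})$ on $\Sigma_\varphi$, the closed operator $f(A)$ is defined in the same way with $\tau^2$ in place of $\tau$. By Lemma \ref{herglotz}, this covers $f\in\NPp$ when $\omega<\pi/2$. The domain of $f(A)$ contains the range of $\tau(A)^2$, so it is dense when $A$ has dense range. If $g_z=1/(z+f)\in H^\infty(\Sigma_\varphi)$ and $g_z(A)$ is a bounded operator on $X$, then $g_z(A)=(z+f(A))^{-1}$ by the product rule \cite[Theorem 1.3.2]{Ha}.

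Next we choose the steps from $0$ to $2\pi$. Given $\theta\in(0,\pi)$, let $n=\max(3,\lceil\pi/\theta\rceil)$. Put $s_0=0$ and $s_n=2\pi$, and let $s_1,\dots,s_{n-1}$ be the arithmetic progression from $2\theta$ to $2\pi-2\theta$. Define $a_k$ and $b_k$, for $1\le k\le n$, by
\[
b_k-a_k=s_{k-1},\qquad b_k+a_k=s_k.
\]
Then
\begin{equation}\label{angles}
|a_k|\le\theta\le b_k\le2\pi-\theta.
\end{equation}
Indeed, $(a_1,b_1)=(\theta,\theta)$ and $(a_n,b_n)=(\theta,2\pi-\theta)$. If $\theta\ge\pi/3$, the only other pair is $(\pi-2\theta,\pi)$. If $\theta<\pi/3$, the other pairs have $a_k=(\pi-2\theta)/(n-2)\in(0,\theta]$ and $2\theta\le b_k\le2\pi-2\theta$.

\begin{thm}\label{key}
Let $A\in\Sect(\omega)$ be injective and $\omega<\theta<\varphi\le\pi$. Let $g\in H^\infty(\Sigma_\varphi)$ satisfy $V_{a_k}(g)<\infty$ for $1\le k\le n$. Then $g(\infty):=\lim_{t\to\infty}g(t)$ exists, and
\begin{equation}\label{formula}
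g(A)=g(\infty)+\frac1{2\pi i}\sum_{k=1}^n\int_0^\infty\Delta_{a_k}g(t)\,(t-e^{-ib_k}A)^{-1}\,dt.
\end{equation}
The integrals converge absolutely, and
\begin{equation}\label{bound}
\|g(A)\|\le|g(\infty)|+\frac{M(A,\theta)}{2\pi}\sum_{k=1}^nV_{a_k}(g).
\end{equation}
\end{thm}

\begin{proof}
By \eqref{angles}, $\|(t-e^{-ib_k}A)^{-1}\|\le M(A,\theta)/t$. So the last term of \eqref{formula}, which we call $R(A)$, converges absolutely, and \eqref{formula} implies \eqref{bound}.

We begin by making the Cauchy kernel integrable. The function
\[
L(\zeta):=\tau(A)\bigl[(\zeta-A)^{-1}-(\zeta-1)^{-1}\bigr]
\]
is holomorphic outside $\overline\Sigma_\omega$. The identity
\[
\frac{\tau(\lambda)-\tau(\zeta)}{\zeta-\lambda}=\frac{\zeta\lambda-1}{(1+\lambda)^2(1+\zeta)^2}
\]
shows that, for $\zeta\ne-1$,
\[
L(\zeta)=\tau(\zeta)(\zeta-A)^{-1}+\left[\frac{\zeta\tau(A)-(1+A)^{-2}}{(1+\zeta)^2}-\frac{\tau(A)}{\zeta-1}\right].
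\]
The last bracket is rational in $\zeta$, has poles only at $\pm1$, and is $O(|\zeta|^{-2})$ at infinity. Hence $\|L(\zeta)\|\le C(1+|\zeta|)^{-2}$ outside $\Sigma_\theta\cup\{0\}$. By \eqref{def} and the residue theorem,
\begin{equation}\label{cauchy}
\frac1{2\pi i}\int_{\partial\Sigma_\theta}g(\zeta)L(\zeta)\,d\zeta=(g\tau)(A)-g(1)\tau(A).
\end{equation}

Now we rotate the rays. For $|a|\le\theta\le b\le2\pi-\theta$, put
\[
I(a,b):=\int_0^\infty g(te^{ia})\,L(te^{ib})\,e^{ib}\,dt.
\]
With $s=b-a$, this is the integral of $e^{is}g(\zeta)L(e^{is}\zeta)\,d\zeta$ along the ray $\arg\zeta=a$. If two such pairs $(a,b)$ have the same $s$, the integrand is holomorphic and $O((1+|\zeta|)^{-2})$ on and between the two rays. By Cauchy's theorem, $I(a,b)$ therefore depends only on $b-a$, say $I(a,b)=\Phi(b-a)$. It follows that
\begin{align*}
\int_{\partial\Sigma_\theta}g(\zeta)L(\zeta)\,d\zeta
&=I(-\theta,2\pi-\theta)-I(\theta,\theta)=\Phi(2\pi)-\Phi(0)\\
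&=\sum_{k=1}^n\bigl(\Phi(s_k)-\Phi(s_{k-1})\bigr)
=\sum_{k=1}^n\bigl(I(-a_k,b_k)-I(a_k,b_k)\bigr)\\
&=2\pi i\,\tau(A)\bigl(R(A)-R(1)\bigr).
\end{align*}
Comparing with \eqref{cauchy} and applying $\tau(A)^{-1}$, we obtain $g(A)=c+R(A)$, where the number $c=g(1)-R(1)$ does not depend on $A$.

To identify $c$, take $X=\C$ and $A=\lambda>0$, so that $g(\lambda)=c+R(\lambda)$. Since $M(\lambda,\theta)=M(1,\theta)$, dominated convergence gives $R(\lambda)\to0$ as $\lambda\to\infty$. Thus $g(\infty)$ exists and equals $c$.
\end{proof}

If $f$ is a Bernstein function as in \eqref{levy} and $\omega<\pi/2$, then $A$ need not be injective. As in \cite{BGT}, $f(A)$ then denotes the closure of the operator given by Phillips's formula
\begin{equation}\label{phillips}
f(A)x=c_0x+c_1Ax+\int_{(0,\infty)}(x-e^{-sA}x)\,\mu(ds),\qquad x\in\dom(A);
\end{equation}
see \cite[Theorem 13.6]{SSV}. The two definitions of $f(A)$ agree for injective $A$ \cite[Proposition 3.6]{GT}.

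\begin{thm}\label{resolvent}
Let $A\in\Sect(\omega)$, $\omega<\theta<\pi/2$, $0<\psi<\pi-\theta$ and $z\in\Sigma_\psi$. Suppose that
\begin{enumerate}[\rm a)]
\item $f\in\E$ and $A$ is injective, or
\item $f$ is a Bernstein function.
\end{enumerate}
Then $f(\infty)$ exists in $[0,\infty]$, and $z+f(A)$ has the bounded inverse
\begin{equation}\label{res}
(z+f(A))^{-1}=\frac1{z+f(\infty)}+\frac1\pi\sum_{k=1}^n\int_0^\infty w_{a_k}(t,z)\,(t-e^{-ib_k}A)^{-1}\,dt,
\end{equation}
where $w_a$ is given by \eqref{jump} and the integrals converge absolutely. With $\delta$ as in \eqref{delta},
\begin{equation}\label{est}
\|z(z+f(A))^{-1}\|\le\frac1{\sin\theta}+\frac{M(A,\theta)}{\pi\delta^2}\sum_{k=1}^n\kappa_{a_k}(f).
\end{equation}
\end{thm}

\begin{proof}
In case a), apply Theorem \ref{key} to $g_z$ and use Lemma \ref{scalar}. The limit $f(\infty)$ exists because $g_1(\infty)$ does.

In case b), $f\in\E$ by Proposition \ref{inE}, so case a) applies to $A+\varepsilon$ for $\varepsilon>0$. If $\zeta$ lies outside $\Sigma_\theta\cup\{0\}$, then so does $\zeta-\varepsilon$, and $|\zeta-\varepsilon|\ge|\zeta|\sin\theta$. Hence
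\begin{equation}\label{uniform}
M(A+\varepsilon,\theta)\le M(A,\theta)/\sin\theta,
\end{equation}
and the operators $(z+f(A+\varepsilon))^{-1}$ are bounded uniformly in $\varepsilon$. By \eqref{phillips}, $f(A+\varepsilon)=f(A)+D_\varepsilon$, where
\begin{gather*}
D_\varepsilon x=c_1\varepsilon x+\int_{(0,\infty)}(1-e^{-\varepsilon s})e^{-sA}x\,\mu(ds),\\
\|D_\varepsilon\|\le(f(\varepsilon)-c_0)\sup_{s\ge0}\|e^{-sA}\|\to0\qquad(\varepsilon\to0+).
\end{gather*}
A Neumann series shows that $z+f(A)$ is invertible and that its inverse is the norm limit of $(z+f(A+\varepsilon))^{-1}$. By \eqref{uniform} and dominated convergence, \eqref{res} passes to the limit. Taking norms in it gives \eqref{est}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Under either hypothesis $f(A)$ is closed and densely defined. Given $\psi\in(0,\pi-\omega)$, choose $\theta$ with $\omega<\theta<\min(\pi/2,\pi-\psi)$. By \eqref{est}, $z(z+f(A))^{-1}$ is bounded on $\Sigma_\psi$.
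\end{proof}

Theorem \ref{key} allows every angle less than $\pi$, so it also gives the improving property.

\begin{cor}\label{improve}
Let $f\in\E$, $\alpha\in(1/2,1]$ and $G(\lambda)=f(\lambda^\alpha)$. If $A\in\Sect(\omega)$ has dense range and $\alpha\omega<\pi/2$, then $G(A)\in\Sect(\alpha\omega)$.
\end{cor}

\begin{proof}
The operator $G(A)$ is closed and densely defined. Given $\psi\in(0,\pi-\alpha\omega)$, choose $\theta>\omega$ with $\alpha\theta<\min(\pi/2,\pi-\psi)$; then $\theta<\pi$. For $z\in\Sigma_\psi$ put $g(\lambda)=g_z(\lambda^\alpha)=1/(z+G(\lambda))$. A change of variable gives $V_a(g)=V_{\alpha a}(g_z)/\alpha$. By Lemma \ref{scalar} with $\alpha\theta$ in place of $\theta$, Theorem \ref{key} applies to $g$ and gives $\|(z+G(A))^{-1}\|\le C/|z|$, with $C$ independent of $z\in\Sigma_\psi$.
\end{proof}

Theorem \ref{products} follows from Corollaries \ref{FinE} and \ref{improve}.

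\begin{remark}
The sum in \eqref{est} may be replaced by $(\pi/\theta)\kappa_\theta(f)$, so that only one angle appears. Indeed, $u(x,y)=\Delta_yg_z(e^x)$ is bounded and harmonic on the strip $0\le y\le\theta$, and it vanishes for $y=0$. By the Poisson formula for the strip, if $0<a<\theta$ then $u(\cdot,a)$ is the convolution of $u(\cdot,\theta)$ with a positive kernel of mass $a/\theta$. Thus $V_a(g_z)\le(a/\theta)V_\theta(g_z)$. It remains to note that the $a_k$ are positive when $\theta<\pi/2$, and that their sum is $\pi$.
\end{remark}

\section{Appendix: The representation by fractional powers}

Here we recover the statements of \cite{BGT} which involve powers of $A$. We use the following facts \cite[Theorem 2.4.2 and Section 3.1]{Ha}. Let $A\in\Sect(\omega)$, $p>0$ and $p\omega<\pi$. Then $A^p\in\Sect(p\omega)$, $(A^p)^2=A^{2p}$, and $A^p$ is injective if $A$ is. Moreover the composition rule $h(A^p)=(h(\lambda^p))(A)$ holds.

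For example, let $f$ in Corollary \ref{improve} be a Bernstein function. Theorem \ref{main} applied to $A^\alpha$ gives $f(A^\alpha)\in\Sect(\alpha\omega)$ with no assumption on the range of $A$. This is the remaining case of \cite[Corollary 4.12]{BGT}, deduced as it is there.

\begin{prop}\label{powers}
Under the assumptions of Theorem \ref{resolvent}, let $q=\pi/\theta$. Then $f(0+)$ exists in $[0,\infty]$, and
\begin{align*}
(z+f(A))^{-1}&=\frac1{z+f(\infty)}+\frac q\pi\int_0^\infty w_\theta(t,z)\,t^q(t^q+A^q)^{-1}\,\frac{dt}t\\
&=\frac1{z+f(0+)}-\frac q\pi\int_0^\infty w_\theta(t,z)\,A^q(t^q+A^q)^{-1}\,\frac{dt}t,
\end{align*}
with absolutely convergent integrals. Consequently
\[
\|z(z+f(A))^{-1}\|\le\frac1{\sin\theta}+\frac{q\,\kappa_\theta(f)}{\pi\delta^2}\,\sup_{t>0}\|t(t+A^q)^{-1}\|.
\]
\end{prop}

\begin{proof}
Absolute convergence follows from Lemma \ref{scalar} and the sectoriality of $A^q$. So does the estimate, once the first formula is known.

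Suppose that $A$ is injective. Apply Theorem \ref{key} with the angle $\pi/2$ to $B=A^{q/2}$ and the function $g_z(\lambda^{2/q})$. The pairs $(a_k,b_k)$ are now $(\pi/2,\pi/2)$, $(0,\pi)$ and $(\pi/2,3\pi/2)$. The middle term of \eqref{formula} vanishes, and the other two kernels add up to
\[
(u+iB)^{-1}+(u-iB)^{-1}=2u(u^2+A^q)^{-1},\qquad u>0.
\]
The substitution $u=t^{q/2}$ gives the first formula.

In case b), apply this to $A+\varepsilon$ and let $\varepsilon\to0+$. The left-hand sides converge by the proof of Theorem \ref{resolvent}. For the right-hand sides, fix $\theta'\in(\omega,\theta)$ and put $\eta(\lambda)=(1+\lambda^q)^{-1}-(1+\lambda)^{-1}$. This function is $O(\min(|\lambda|,|\lambda|^{-1}))$ on $\partial\Sigma_{\theta'}$, and for $\varepsilon\ge0$ the calculus gives
\[
t^q\bigl(t^q+(A+\varepsilon)^q\bigr)^{-1}=t(t+A+\varepsilon)^{-1}+\frac1{2\pi i}\int_{\partial\Sigma_{\theta'}}\eta(\zeta/t)(\zeta-A-\varepsilon)^{-1}\,d\zeta.
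\]
By \eqref{uniform} with $\theta'$ in place of $\theta$, these operators are bounded uniformly in $t$ and $\varepsilon$, and for each $t$ they are norm-continuous at $\varepsilon=0$. Dominated convergence proves the first formula for $A$.

Finally, take $A=\lambda>0$ in the first formula and let $\lambda\to0+$. This shows that $f(0+)$ exists and that
\[
\frac1{z+f(0+)}=\frac1{z+f(\infty)}+\frac q\pi\int_0^\infty w_\theta(t,z)\,\frac{dt}t.
\]
Since $t^q(t^q+A^q)^{-1}=1-A^q(t^q+A^q)^{-1}$, the second formula follows.
\end{proof}

The two formulas are \cite[Theorem 4.9]{BGT}. The estimate is that of \cite[Corollary 4.10]{BGT}, where the supremum is replaced by an upper bound for it.

\end{document}
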